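\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\link}{link}

\begin{document}
\title{A Short Proof of the Theorem on the Space of 2-Linkages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ and $S$ be sets of vertices of a graph $G$. Two disjoint paths, one with ends in $R$ and one with ends in $S$, determine a tensor in a module $L(R,S)$. Chen, van der Holst, Norine, and Thomas showed that, in a sufficiently connected graph, these tensors fail to generate $L(R,S)$ exactly when $G$ is nearly planar with $R$ and $S$ crossing on the boundary, and that they then generate the kernel of a linking number. We give a short proof. The boundary ordering is read off from the linkages of $G$, without reference to a drawing, and the kernel is computed by a single identity.
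\end{abstract}

\maketitle

\section{Introduction}

Let $R$ and $S$ be finite sets, not necessarily disjoint. We write $L(R,S)$ for the $\mathbb{Z}$-module of all sums $z=\sum_{r\in R,\,s\in S}z(r,s)\,r\otimes s$ whose coefficients form an integer matrix with zero row sums, zero column sums, and $z(t,t)=0$ for $t\in R\cap S$. Put
\begin{align*}
c(u_1u_2;v_1v_2)&=(u_1-u_2)\otimes(v_1-v_2),\\
c(u_1,u_2,u_3)&=u_1\otimes(u_2-u_3)+u_2\otimes(u_3-u_1)+u_3\otimes(u_1-u_2).
\end{align*}
We call $c(u_1u_2;v_1v_2)$ a \emph{square} if $u_1,u_2\in R$ and $v_1,v_2\in S$ are four distinct elements, and we call $c(u_1,u_2,u_3)$ a \emph{hexagon} if $u_1,u_2,u_3\in R\cap S$ are distinct. Squares and hexagons lie in $L(R,S)$.

Given a cyclic ordering $t_1,\ldots,t_n$ of $R\cup S$, write $t_i<t_j$ if $i<j$, and for $z\in L(R,S)$ set
\begin{equation*}
\link(z;t_1,\ldots,t_n)=\sum_{r<s}z(r,s)-\sum_{r>s}z(r,s).
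\end{equation*}
This number is invariant under cyclic shifts of the ordering. Two disjoint pairs $\{u_1,u_2\}$ and $\{v_1,v_2\}$ \emph{alternate} if each of the two arcs between $v_1$ and $v_2$ contains one of $u_1,u_2$. In that case the square $c(u_1u_2;v_1v_2)$ is called \emph{alternating}. Alternating squares and hexagons have link $\pm2$, and all other squares have link $0$. The sets $R$ and $S$ \emph{cross} if some square is alternating, or if $R=S$ and $|R|=3$.

Let $G=(V,E)$ be a finite graph and let $R,S\subseteq V$. A \emph{$(u_1u_2;v_1v_2)$-linkage} consists of a path from $u_1$ to $u_2$ and a path from $v_1$ to $v_2$ with no common vertex. The squares $c(u_1u_2;v_1v_2)$ for which $G$ has such a linkage generate a submodule $P(G;R,S)$ of $L(R,S)$. Two vertices $x,y$ are \emph{twisted} with respect to two further vertices $v_1,v_2$ if there is both an $(xv_1;yv_2)$- and an $(xv_2;yv_1)$-linkage.

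Let $G_1,G_2$ be edge-disjoint subgraphs with union $G$ that share exactly two vertices $w_1,w_2$. The pair $(G_1,G_2)$ is a \emph{sided $(R,S)$-separation} if $G_2$ has a vertex outside $G_1$, no vertex of $G_1-\{w_1,w_2\}$ is in $S$, and some two vertices of $G_1-\{w_1,w_2\}$ that belong to $R$ are twisted in $G_1$ with respect to $w_1,w_2$. A $2$-connected graph with neither a sided $(R,S)$-separation nor a sided $(S,R)$-separation is \emph{$(R,S)$-connected}.

For $X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$. Let $\mathcal{A}$ be a family of disjoint subsets of $V$, no two joined by an edge, with $|N(A)|\leq3$ for every $A\in\mathcal{A}$. The graph $p(G,\mathcal{A})$ arises from $G$ by deleting each $A\in\mathcal{A}$ and making $N(A)$ a clique. We say that $(G,t_1,\ldots,t_n)$ is \emph{nearly planar} if, for some such family whose members contain no $t_i$, the graph $p(G,\mathcal{A})$ has a crossing-free drawing in a closed disc in which $t_1,\ldots,t_n$ lie on the boundary in this order and each $N(A)$ of size three is a facial triangle.

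We give a new proof of the following theorem of Chen, van der Holst, Norine, and Thomas \cite[Theorem~1.1]{CHNT}.

\begin{theorem}\label{thm:main}
For an $(R,S)$-connected graph $G$, the following statements are equivalent:
\begin{enumerate}
\item\label{i1} $P(G;R,S)\neq L(R,S)$;
\item\label{i2} $R\cup S$ has a cyclic ordering $t_1,\ldots,t_n$ in which $R$ and $S$ cross and for which $(G,t_1,\ldots,t_n)$ is nearly planar;
\item\label{i3} $R\cup S$ has a cyclic ordering $t_1,\ldots,t_n$ in which $R$ and $S$ cross and for which
\begin{equation*}
P(G;R,S)=\{z\in L(R,S):\link(z;t_1,\ldots,t_n)=0\}.
\end{equation*}
\end{enumerate}
\end{theorem}

The proof in \cite{CHNT} starts from a nearly planar drawing with four vertices on the boundary. It brings the other vertices of $R\cup S$ to the boundary one at a time, by a case analysis of how they attach to the outer cycle and how they meet the members of $\mathcal{A}$. Related work on $2$-cycles \cite{HNT} builds a cycle through the given vertices and then examines crossing paths and tripods.

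Here we need no such cycle, and a drawing appears only at the end. We fix a square $c(u_1u_2;v_1v_2)$ outside $P(G;R,S)$, divide the vertices of $R\cup S$ other than $v_1,v_2$ into two sides, and let $x$ precede $y$ on a side if there is an $(xv_1;yv_2)$-linkage. This can only be ambiguous for a twisted pair, and a twisted pair leads to a sided separation. As in \cite{CHNT}, the outside results used are Menger's theorem and the two paths theorem for four vertices.

\section{Squares}

In this section, we find generators for $L(R,S)$ and for the kernel of $\link$. The first lemma is essentially in \cite{CHNT}, where it is proved by elimination.

\begin{lemma}\label{lem:gen}
If $|R\cup S|\geq4$, then the squares generate $L(R,S)$. If $|R\cup S|\leq3$ and $L(R,S)\neq0$, then $R=S$ and $|R|=3$.
\end{lemma}
\begin{proof}
Form a bipartite graph on disjoint copies of $R$ and $S$, with an edge directed from $r\in R$ to $s\in S$ whenever $r\neq s$. Then $L(R,S)$ is the module of integer circulations of this graph. A chord splits a cycle into two shorter cycles, so $L(R,S)$ is generated by the induced cycles. Every vertex has at most one non-neighbor in the opposite class, so an induced cycle has length four or six, and gives a square or a hexagon, respectively. The second statement follows. For the first, let $c(u_1,u_2,u_3)$ be a hexagon and let $t$ be a fourth element of $R\cup S$, by symmetry in $R$. Then
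\begin{equation*}
c(u_1,u_2,u_3)=c(u_1t;u_2u_3)+c(u_2t;u_3u_1)+c(u_3t;u_1u_2).\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lem:kernel}
For every cyclic ordering of $R\cup S$, the non-alternating squares generate the kernel of $\link$ on $L(R,S)$.
\end{lemma}
\begin{proof}
These squares lie in the kernel. Conversely, let $z\neq0$ have link $0$. Since the coefficients of $z$ sum to zero, $\sum_{r<s}z(r,s)=\sum_{r>s}z(r,s)=0$. Since its row and column sums vanish, we can define
\begin{equation*}
p=\sum_{r<s}z(r,s)\,r=-\sum_{r>s}z(r,s)\,r,\qquad q=\sum_{r<s}z(r,s)\,s=-\sum_{r>s}z(r,s)\,s.
\end{equation*}
Let $r_-,r_+$ be the first and last elements of $R$, and $s_-,s_+$ those of $S$. Expanding the right-hand side shows that
\begin{equation*}
z=\sum_{r<s}z(r,s)\,c(rr_-;ss_+)+\sum_{r>s}z(r,s)\,c(rr_+;ss_-)+p\otimes(s_+-s_-)+(r_--r_+)\otimes q.
\end{equation*}
In the first sum $r_-\leq r<s\leq s_+$, and in the second $s_-\leq s<r\leq r_+$. So each tensor in these sums is zero or a non-alternating square. The two expressions for $p$ show that $p$ involves only elements $r$ with $s_-<r<s_+$, and its coefficients sum to zero. Hence $p\otimes(s_+-s_-)$ is an integer combination of squares $c(rr';s_+s_-)$ with $s_-<r<r'<s_+$, and these do not alternate. The last term is handled in the same way.
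\end{proof}

\section{Linkages in 2-Connected Graphs}

In this section, $G=(V,E)$ is a $2$-connected graph. We describe twisted pairs, and show that their absence yields a cyclic ordering.

We use two facts repeatedly. By Menger's theorem, any two $2$-element subsets of $V$ are joined by two disjoint paths. Call a nonempty set of vertices \emph{connected} if it induces a connected subgraph. Then two disjoint connected subsets of a connected set $K$ extend, one vertex at a time, to a partition of $K$ into two connected sets.

A cyclic ordering of a subset of $V$ is \emph{flat} if there is no $(ab;cd)$-linkage for any alternating pairs $\{a,b\}$, $\{c,d\}$ of this subset.

\begin{lemma}\label{lem:flat}
Let $a,b,c,d$ be distinct vertices of a flat ordering. Then $G$ has an $(ab;cd)$-linkage if and only if $\{a,b\}$ and $\{c,d\}$ do not alternate.
\end{lemma}
\begin{proof}
If the pairs do not alternate, we may assume that $a,b,c,d$ occur in this order. Two disjoint paths from $\{a,d\}$ to $\{b,c\}$ cannot form an $(ac;bd)$-linkage, so they form an $(ab;cd)$-linkage. The converse is the definition of flatness.
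\end{proof}

The next lemma produces a $K_{2,2}$ minor rooted at $x,y,v_1,v_2$ together with a $2$-separation. Such rooted minors were characterized in terms of disjoint paths by Demasi \cite{Demasi}, as reported in \cite{EMOT}. Our extremal argument is modeled on the contraction argument of Fabila-Monroy and Wood \cite[Lemma~7]{FW}, and the lemma plays the part that tripods play in \cite{RS}.

\begin{lemma}\label{lem:twist}
Let $x,y$ be twisted with respect to $v_1,v_2$. Then there are disjoint connected sets $X\ni x$ and $Y\ni y$, containing neither $v_1$ nor $v_2$, such that $N(X\cup Y)$ consists of two vertices, each of which has a neighbor in $X$ and a neighbor in $Y$.
\end{lemma}
\begin{proof}
Consider the pairs of disjoint connected sets $X\ni x$, $Y\ni y$ for which $G-(X\cup Y)$ contains paths $P_1,P_2,Q_1,Q_2$ such that
\begin{enumerate}[(i)]
\item $P_i$ and $Q_i$ start at $v_i$, $P_i$ meets $N(X)$, and $Q_i$ meets $N(Y)$, for $i=1,2$;
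\item $P_1$ is disjoint from $Q_2$, and $P_2$ is disjoint from $Q_1$.
\end{enumerate}
As $x,y$ are twisted, $(\{x\},\{y\})$ is such a pair. Choose one with $X\cup Y$ maximal. Then every choice of the four paths satisfies
\begin{equation}\label{eq:max}
N(X)-Y\subseteq V(Q_1\cup Q_2)\qquad\text{and}\qquad N(Y)-X\subseteq V(P_1\cup P_2).
\end{equation}
Indeed, a vertex $v\in N(X)-Y$ outside $Q_1\cup Q_2$ could be added to $X$, with $P_i$ stopped just before $v$ if it contains $v$. The second inclusion is symmetric.

By \eqref{eq:max} and (ii), a vertex of $Q_1$ in $N(Y)$ lies on $P_1$, and a vertex of $P_2$ in $N(X)$ lies on $Q_2$. So each of the disjoint paths $P_1,Q_2$ meets both $N(X)$ and $N(Y)$. We may therefore replace $Q_1$ by $P_1$ and $P_2$ by $Q_2$, so that $P_i=Q_i$ for $i=1,2$.

Let $w_i$ be the first vertex of $P_i$ in $N(X\cup Y)$. If $w_i$ had no neighbor in $Y$, then the part of $P_i$ after $w_i$ would meet $N(Y)$. We could add that part to $Y$ and stop $P_i$ at $w_i$, contrary to maximality. So $w_i$ has a neighbor in $Y$, and likewise in $X$. We may now stop each $P_i=Q_i$ at $w_i$, and then \eqref{eq:max} gives $N(X\cup Y)=\{w_1,w_2\}$.
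\end{proof}

\begin{lemma}\label{lem:order}
Let $v_1,v_2$ be distinct vertices and let $U_1,U_2$ be disjoint subsets of $V-\{v_1,v_2\}$. Suppose that
\begin{enumerate}[(a)]
\item there is no $(xy;v_1v_2)$-linkage with $x\in U_1$ and $y\in U_2$, and
\item no two vertices of the same set $U_i$ are twisted with respect to $v_1,v_2$.
\end{enumerate}
Then $U_1\cup U_2\cup\{v_1,v_2\}$ has a flat ordering.
\end{lemma}
\begin{proof}
For distinct $x,y\in U_i$, write $x\prec y$ if there is an $(xv_1;yv_2)$-linkage. By Menger's theorem and (b), exactly one of $x\prec y$ and $y\prec x$ holds. If $x\prec y$, extend the two paths to a partition of $V$ into two connected sets. Any third vertex $z\in U_i$ lies in one of them, so $z\prec y$ or $x\prec z$. This excludes $x\prec y\prec z\prec x$, and hence $\prec$ is a linear order on $U_i$.

Take the cyclic ordering that lists $v_1$, then $U_1$ increasingly, then $v_2$, then $U_2$ decreasingly. Every linkage extends to a partition of $V$ into connected sets $K,K'$. It therefore suffices to show that every such partition divides our ordering into two intervals, one possibly empty. We may assume that $v_1\in K$.

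If $v_2\in K'$, then $x\prec y$ for all $x\in K\cap U_i$ and $y\in K'\cap U_i$, and we are done. So let $v_2\in K$. By (a), $K'$ meets at most one of $U_1,U_2$. If the claim fails, then some $U_i$ contains vertices $x\prec y\prec z$ with $x,z\in K'$ and $y\in K$. Take two disjoint paths from $\{v_1,v_2\}$ to $\{x,z\}$, and stop each just before it enters $K'$. They extend to a partition of $K$ into connected sets $K_1\ni v_1$ and $K_2\ni v_2$, each with a neighbor in $K'$. If $y\in K_1$, then the connected sets $K_1$ and $K_2\cup K'$ show that $y\prec x$. If $y\in K_2$, then $K_1\cup K'$ and $K_2$ show that $z\prec y$. Both are contradictions.
\end{proof}

\section{Flat Orderings of $R\cup S$}

Throughout this section, $G$ is $(R,S)$-connected and $\mathcal{P}=P(G;R,S)$. Our aim is the following theorem.

\begin{theorem}\label{thm:flat}
If some square is not in $\mathcal{P}$, then $R\cup S$ has a flat ordering.
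\end{theorem}

Sided separations enter only through the next lemma.

\begin{lemma}\label{lem:notwist}
Let $x,y,z\in R$ and $v_1,v_2\in S$ be five distinct vertices. If neither $c(xz;v_1v_2)$ nor $c(yz;v_1v_2)$ is in $\mathcal{P}$, then $x,y$ are not twisted with respect to $v_1,v_2$.
\end{lemma}
\begin{proof}
Suppose they are. Take $X,Y$ from Lemma~\ref{lem:twist}, and let $N(X\cup Y)=\{w_1,w_2\}$. By Menger's theorem, any two vertices outside $X\cup Y$ are joined to $\{w_1,w_2\}$ by two disjoint paths, and these paths avoid $X\cup Y$.

In particular, there is a path from $v_1$ to $v_2$ through $Y$ that avoids $X$. As there is no $(xz;v_1v_2)$-linkage, $z\notin X$. Similarly $z\notin Y$. So one of the three vertices $z,v_1,v_2$ lies outside $G_1=G[X\cup Y\cup\{w_1,w_2\}]$. Moreover, $x,y$ are twisted in $G_1$ with respect to $w_1,w_2$. Since $G_1$ and the rest of $G$ do not form a sided $(R,S)$-separation, some $s\in S$ lies in $X\cup Y$. By symmetry, let $s\in X$.

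For $i=1,2$, take two disjoint paths from $\{z,v_i\}$ to $\{w_1,w_2\}$. Continue the path from $z$ through $Y$ to $y$, and the path from $v_i$ through $X$ to $s$. This is a $(yz;sv_i)$-linkage. Hence
\begin{equation*}
c(yz;v_1v_2)=c(yz;sv_2)-c(yz;sv_1)\in\mathcal{P},
\end{equation*}
a contradiction.
\end{proof}

\begin{lemma}\label{lem:half}
If the square $c(u_1u_2;v_1v_2)$ is not in $\mathcal{P}$, then each of the sets $R\cup\{v_1,v_2\}$ and $S\cup\{u_1,u_2\}$ has a flat ordering.
\end{lemma}
\begin{proof}
Let $U_1$ consist of the vertices $r\in R-\{v_1,v_2\}$ with $c(ru_1;v_1v_2)\in\mathcal{P}$, and let $U_2$ be the rest of $R-\{v_1,v_2\}$. Then $u_1\in U_1$ and $u_2\in U_2$. For $x\in U_1$ and $y\in U_2$,
\begin{equation*}
c(xy;v_1v_2)=c(xu_1;v_1v_2)-c(yu_1;v_1v_2)\notin\mathcal{P}.
\end{equation*}
This gives condition (a) of Lemma~\ref{lem:order}. It also allows us to apply Lemma~\ref{lem:notwist} to any two vertices of $U_i$, with $z=u_{3-i}$, which gives (b). So $R\cup\{v_1,v_2\}$ has a flat ordering. The hypotheses are preserved when we exchange $R$ with $S$ and transpose all tensors, so $S\cup\{u_1,u_2\}$ has one too.
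\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Let $c(u_1u_2;v_1v_2)$ be a square outside $\mathcal{P}$. For $x,y\in V-\{v_1,v_2\}$, write $x\sim y$ if $x=y$ or there is an $(xy;v_1v_2)$-linkage. Thus $u_1\not\sim u_2$. In any flat ordering containing $x,y,v_1,v_2$, Lemma~\ref{lem:flat} shows that $x\sim y$ if and only if $x$ and $y$ lie on the same arc between $v_1$ and $v_2$. In that case flatness implies that $x,y$ are not twisted with respect to $v_1,v_2$.

By Lemma~\ref{lem:half}, each $t\in(R\cup S)-\{v_1,v_2\}$ occurs in a flat ordering together with $u_1,u_2,v_1,v_2$. So $t\sim u_i$ for exactly one $i$, and we put $t$ in $U_i$. It remains to check conditions (a) and (b) of Lemma~\ref{lem:order} for two distinct vertices $x,y\in U_1\cup U_2$. Exchanging $x$ and $y$ if necessary, we may assume that $x,y\in R$, or $x,y\in S$, or $x\in R$ and $y\in S$. Exchanging $u_1$ and $u_2$ if necessary, we may assume that $x\in U_1$.

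Some flat ordering contains $x,y,u_2,v_1,v_2$. In the first two cases, this is Lemma~\ref{lem:half}. In the third, $x\sim u_1$ implies
\begin{equation*}
c(xu_2;v_1v_2)=c(xu_1;v_1v_2)+c(u_1u_2;v_1v_2)\notin\mathcal{P},
\end{equation*}
and Lemma~\ref{lem:half}, applied to this square, gives a flat ordering of $S\cup\{x,u_2\}$.

In such an ordering, $x$ and $u_2$ lie on different arcs between $v_1$ and $v_2$, because $x\not\sim u_2$. If $y\in U_2$, then $y$ lies on the arc of $u_2$, so $x\not\sim y$, as (a) requires. If $y\in U_1$, then $y\not\sim u_2$, so $y$ lies on the arc of $x$ and the pair $x,y$ is not twisted, as (b) requires.
\end{proof}

\section{Nearly Planar Graphs}

In this section, we pass from flat orderings to drawings. We use the two paths theorem of Seymour \cite{Seymour} and Thomassen \cite{Thomassen}, in the form in which it is used in \cite{CHNT}.

\begin{theorem}\label{thm:twopaths}
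For distinct vertices $a,b,c,d$ of a graph $G$, exactly one of the following holds: $G$ has an $(ac;bd)$-linkage, or $(G,a,b,c,d)$ is nearly planar.
\end{theorem}

The version for longer sequences is well known; see \cite{RS} and \cite[Theorem~1.3]{KTW}. For completeness, we deduce it from Theorem~\ref{thm:twopaths}.

\begin{lemma}\label{lem:planar}
Let $t_1,\ldots,t_n$, with $n\geq3$, be distinct vertices of a $2$-connected graph $G$. This cyclic ordering is flat if and only if $(G,t_1,\ldots,t_n)$ is nearly planar.
\end{lemma}
\begin{proof}
If $(G,t_1,\ldots,t_n)$ is nearly planar, then Theorem~\ref{thm:twopaths}, applied to any four of the $t_i$, shows that the ordering is flat. Conversely, let it be flat, and put $T=\{t_1,\ldots,t_n\}$. For $n=3$, take $\mathcal{A}=\{V-T\}$. For $n\geq4$, let $W$ be the antiprism formed by the cycle $t_1\cdots t_n$, a cycle $C=t_1'\cdots t_n'$ on new vertices, and the edges $t_i't_i$ and $t_i't_{i+1}$, with indices modulo $n$. It is the square of a cycle of length $2n$, and so is $4$-connected. Draw $W$ in a disc bounded by $C$, so that $t_1\cdots t_n$ is a regular polygon bounding a face.

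Suppose $G\cup W$ has a $(t_1't_3';t_2't_4')$-linkage. Each of its paths consists of edges of $W$ and of paths of $G$ with both ends in $T$. Replace each of the latter by the straight segment between its ends. By flatness, segments from different paths of the linkage are disjoint. We obtain two disjoint curves in the disc whose ends alternate on the boundary, which is impossible. Hence $(G\cup W,t_1',t_2',t_3',t_4')$ is nearly planar, say with family $\mathcal{A}$.

No $A\in\mathcal{A}$ meets $W$, since otherwise the at most three vertices of $N(A)$ would separate a vertex of $W$ from one of $t_1',\ldots,t_4'$. So $p(G\cup W,\mathcal{A})=H\cup W$, where $H=p(G,\mathcal{A})$. View the drawing of $H\cup W$ on the sphere. As $H$ is connected and disjoint from $C$, it lies in one of the two discs bounded by $C$, and so do the disjoint edges $t_it_i'$. Erase all other edges that are not in $H$, and pull each $t_i$ along $t_it_i'$ to the boundary of that disc. The triangles $N(A)$ remain facial, so this is the required drawing of $H$.
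\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$(\ref{i1})\implies(\ref{i2})$ If $|R\cup S|\leq3$, then Lemma~\ref{lem:gen} gives $R=S$ and $|R|=3$. So $R$ and $S$ cross, and every ordering of $R\cup S$ is flat. If $|R\cup S|\geq4$, then by Lemma~\ref{lem:gen} some square is not in $P(G;R,S)$. Theorem~\ref{thm:flat} gives a flat ordering of $R\cup S$. By Lemma~\ref{lem:flat}, that square is alternating in it, so $R$ and $S$ cross. In both cases Lemma~\ref{lem:planar} yields (\ref{i2}).

$(\ref{i2})\implies(\ref{i3})$ The ordering is flat by Lemma~\ref{lem:planar}. By Lemma~\ref{lem:flat}, $P(G;R,S)$ is generated by the non-alternating squares, and by Lemma~\ref{lem:kernel} these generate the kernel of $\link$.

$(\ref{i3})\implies(\ref{i1})$ Since $R$ and $S$ cross, $L(R,S)$ contains an alternating square or a hexagon. Its link is $\pm2$, so it is not in $P(G;R,S)$.
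\end{proof}

\end{document}
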